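\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A.1}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}_2}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\T}{\Theta}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title[Rank two bundles over genus two curves]{A short computation of the Chow ring of the universal moduli space of rank two bundles over genus two curves}
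\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Saha's presentation of the rational Chow ring of the universal moduli space of semistable rank $2$ bundles over genus $2$ curves, including the tautological formulas for the generators. In every degree, the moduli space is the image of a projective bundle over the fourth power of the universal curve. This reduces the computation to the cohomology of a single fiber.
\end{abstract}
\subjclass[2020]{14C15, 14D20, 14H60}
\maketitle

\section{Introduction}
\noindent Let $\UU(2,d,2)\to\M$ be the stack of semistable bundles of rank $2$ and degree $d$ on smooth curves of genus $2$, and let $U(2,d,2)$ be its good moduli space. Following Larson's work on Picard stacks of hyperelliptic curves \cite{larson}, Saha \cite{saha} found the rational Chow ring of $U(2,d,2)$ and expressed its generators through the twisted kappa classes $\ka_{a,b,c}$, recalled in \S\ref{taut}. The purpose of this paper is to give a simpler proof of that result, which consists of the following statements.

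\begin{thmA}
For every $k\in\Z$ there are classes $\nu_k,\tilde Z_k\in A^1(U(2,2k,2))$ with
$$A^*(U(2,2k,2))\simeq\Q[\nu_k,\tilde Z_k]/(\nu_k^4,\tilde Z_k^3).$$
Their pullbacks to $\UU(2,2k,2)$ are
$$\nu_k\mapsto\ka_{-1,0,1}-\tfrac14\ka_{-1,2,0},\qquad \tilde Z_k\mapsto 4k\,\ka_{0,1,0}-2\ka_{-1,2,0}.$$
\end{thmA}

\begin{corA}
The strictly semistable locus has class $4\nu_k$, and its complement has Chow ring $\Q[\tilde Z_k]/(\tilde Z_k^3)$.
\end{corA}

\noindent Dualizing and twisting by the canonical bundle take any odd degree to degree $3$.

\begin{thmB}
Let $B\in A^2(U(2,3,2))$ be the class of the locus of bundles with two independent sections. There are classes $H,\T\in A^1(U(2,3,2))$ with $A^*(U(2,3,2))\simeq\Q[H,\T,B]/(r_1,\dots,r_5)$, where
\begin{gather*}
r_1=\T^3,\qquad r_2=H^2\T^2-4B\T^2,\qquad r_3=BH^2-BH\T+\tfrac12B\T^2,\\
r_4=BH^2-B^2,\qquad r_5=H^3+H^2\T+\tfrac12H\T^2-4BH.
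\end{gather*}
The rigidified stack $\mathcal U(2,3,2)$ has the same Chow ring. The pullbacks to $\UU(2,3,2)$ are
\begin{gather*}
H\mapsto\tfrac12(4\ka_{-1,0,1}-\ka_{-1,2,0}),\qquad \T\mapsto\tfrac12(3\ka_{0,1,0}-\ka_{-1,2,0}),\\
B\mapsto\tfrac12\Bigl(\tfrac12(\ka_{-1,2,0}-\ka_{0,1,0})-\ka_{-1,0,1}\Bigr)^2-\tfrac12\Bigl(\tfrac13\ka_{-1,3,0}-\ka_{-1,1,1}-\tfrac12\ka_{0,2,0}+\ka_{0,0,1}\Bigr).
\end{gather*}
\end{thmB}

\noindent The display in \cite[Theorem B]{saha} also mentions the cover $\tilde U(2,3,2)$ obtained by marking the Weierstrass points. The ring computed in \cite[\S4.6]{saha} is the isomorphic image of $A^*(U(2,3,2))$ in $A^*(\tilde U(2,3,2))$, which is the ring above. We do not use this cover and claim nothing about its other cycles.

The original proof goes through Chow rings of universal Jacobians \cite[Theorems C and D]{saha}. In odd degree it then carries out Bertram's blowup and blowdown in families and computes the classes of a series of auxiliary loci. The sequel \cite{saha2} takes Theorem B as an input. More recently, Ghosh and Saha \cite{gs} proved that over the hyperelliptic locus, in every genus, the Chow ring of the universal stack of rank $2$ bundles injects into the cohomology of a fiber. They use a relative motivic decomposition, a nilpotence theorem for relative motives, and the results of \cite{cl,tavakol} on pointed hyperelliptic curves.

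We take from \cite{saha2,gs} the idea of proving such an injectivity statement. The simplification is that in genus $2$ it comes from one surjective morphism, whose source is a projective bundle of extensions of line bundles. The same morphism gives the relations. No blowups, motives or Chow rings of Jacobians are needed. Beyond the general theory of moduli spaces and Chow groups, we quote only classical facts about a single curve, listed in \S\ref{classical}. Families of extensions of this kind are themselves classical \cite{nr,ln}.

\subsection{Outline of the paper}
In \S\ref{fiber} we show that cycles on the fourth power of the universal curve are detected by the cohomology of a fiber. The extension space transfers this property to the moduli space, and counting Hodge classes bounds the dimension of its Chow ring.

\subsubsection{Even degree} The bound is $12$, and it is attained by monomials in two divisors (\S\ref{even}).

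\subsubsection{Odd degree} The bound is $14$. The Brill--Noether locus supplies the two further classes, and we compute their products on the extension space (\S\ref{odd}). The tautological formulas for both parities are collected in \S\ref{formulas}.

\section*{Notation}
\noindent We work over $\mathbb C$, with rational coefficients for Chow groups and cohomology. Chow groups of quotient stacks are those of \cite{eg}, and $\p(V)$ is the space of lines in $V$. We write $\pi$ for the universal curve $\CC\to\M$ and for all its base changes, and $K$ for the relative canonical bundle and its class. The fiber of $Y\to\M$ over a curve $C$ is $Y_C$. Pullback symbols are often omitted.

\section{Background and known results}

\subsection{Bundles on one curve}\label{classical}
Let $C$ be a curve of genus $2$ with Jacobian $J$. Let $U_C$ be the moduli space of semistable bundles of rank $2$ and degree $d$ on $C$. It is irreducible and projective of dimension $5$, and the stable bundles are dense in it. Let $N\subset U_C$ be the locus with a fixed determinant $\Lambda$. The tensor product map
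$$\tau:N\times J\to U_C$$
is a finite \'etale cover, being the base change of $J\to\Pic^d(C)$, $\xi\mapsto\Lambda\otimes\xi^2$, along the determinant. We use the following facts.
\begin{itemize}
\item[(F1)] For $d$ even $N\simeq\p^3$, and for $d$ odd $N$ is a smooth intersection of two quadrics in $\p^5$ \cite{nr,newstead}. So $U_C$ is smooth, and $N$ has Betti numbers $1,0,1,b_3,1,0,1$ with $b_3=0$ or $4$ respectively.
\item[(F2)] Every rank $2$ bundle $E$ on $C$ has a line subbundle $L$ with $\deg E-2\deg L\le2$ \cite{nagata}.
\item[(F3)] There is a curve $C$ with $\End(J)=\Z$, for instance $y^2=x^5-x-1$ \cite{zarhin}.
\end{itemize}

\subsection{Chow rings and stacks}\label{stacks}
The coarse space of $\M$ is a finite quotient of the open set $M_{0,6}\subset\mathbb A^3$, so $A^*(\M)=\Q$.

Fix $d$, and let $X\to\M$ be the relative moduli space, with fibers $X_C=U_C$. This morphism is representable and projective \cite[Theorem 1.21]{simpson}. It is flat, and its formation commutes with base change \cite[Proposition 4.7, Theorem 4.16]{alper}. By (F1), $X$ is therefore a smooth Deligne--Mumford stack. For $d$ odd it is the rigidified stack $\mathcal U(2,d,2)$. Its coarse space is $U(2,d,2)$, so
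$$A^*(U(2,d,2))=A^*(X)$$
by \cite[Proposition 6.1]{vistoli}. This identification defines the product on the left side and the pullback to $\UU(2,d,2)$.

An integral closed substack of $X$ that dominates the universal Picard variety has trivial generic stabilizer. Indeed, the only nontrivial automorphism of a general $C$ acts nontrivially on $\Pic^d(C)$. The class of such a locus is thus the same on $X$ and on the coarse space.

\subsection{Tautological classes}\label{taut}
Let $\e$ be the universal bundle on the curve over $\UU(2,d,2)$. As in \cite{saha}, put
$$\ka_{a,b,c}=\pi_*\bigl(K^{a+1}c_1(\e)^bc_2(\e)^c\bigr).$$
Write $\lambda(F)=\det R\pi_*F$, and let $D=(\det\e)^2\otimes K^{-d}$, which has relative degree $0$.

\begin{lemma}\label{divisors}
There are classes $H,\T\in A^1(X)$ whose pullbacks to $\UU(2,d,2)$ are
$$H\mapsto\tfrac12(4\ka_{-1,0,1}-\ka_{-1,2,0}),\qquad\T\mapsto\tfrac12(d\,\ka_{0,1,0}-\ka_{-1,2,0}).$$
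\end{lemma}
\begin{proof}
By Grothendieck--Riemann--Roch and $A^1(\M)=0$, the two expressions are $-\frac12c_1\lambda(\End\e)$ and $-\frac18c_1\lambda(D\oplus D^{-1})$. A line bundle descends to $X$ if the automorphism group of each polystable bundle acts trivially on the corresponding fiber (\cite[Theorem 10.3]{alper}, applied \'etale locally on $\M$).

An automorphism $g$ acts on $\lambda(D^{\pm1})$ by $(\det g)^{\mp2}$, hence trivially on $\lambda(D\oplus D^{-1})$. On $\lambda(\End\e)$ it is enough to test a maximal torus. Scalars act trivially, which settles the stable case. For $L\oplus M$ with $\deg L=\deg M$, the element $(t_1,t_2)$ acts by $t_1/t_2$ raised to the power $\chi(L\otimes M^{-1})-\chi(M\otimes L^{-1})=0$.
\end{proof}

We shall evaluate these classes by the K\"unneth formula. Let $S$ be a smooth projective variety and let $\omega\in H^2(C)$ be the class of a point. For $z\in H^1(C)\otimes H^1(S)$ we have $\omega z=0$, and we define $q(z)\in H^2(S)$ by $z^2=-2\omega\,q(z)$. The map $q$ is quadratic. Since $b_1(C)=4$, the class $q(z)$ lies in a subalgebra generated by four classes of degree one, so
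\begin{equation}\label{cube}
q(z)^3=0.
\end{equation}
If a line bundle $L$ on $C\times S$ has $c_1(L)=n\omega+z+v$ with $v\in H^2(S)$, then
\begin{equation}\label{grr}
\ch(R\pi_*L)=\pi_*\bigl(e^{n\omega+z+v}(1-\omega)\bigr)=e^v\bigl(n-1-q(z)\bigr).
\end{equation}
For a Poincar\'e bundle on $C\times J$, the class $q(z)$ is the principal polarization $\theta$ \cite[VIII.2]{acgh}. Finally, let $E$ be a family of semistable bundles on $C\times S$ with Chern roots $a,b$ and $c_1(E)=d\omega+z+v$. Then $\ka_{0,1,0}=2v$ and $\ka_{-1,2,0}=2dv-2q(z)$, so in $H^2(S)$ we have
\begin{equation}\label{HT}
\T=q(z),\qquad H=-\tfrac12\pi_*\bigl((a-b)^2\bigr).
\end{equation}

\section{Restriction to a fiber}\label{fiber}

\subsection{Powers of the universal curve}
Let $\CC^n$ be the $n$-th fiber power of $\CC$ over $\M$, with points $(C,p_1,\dots,p_n)$. The next theorem can be deduced from \cite{cl,tavakol}, but we prove it directly. As in \cite{cl,saha2}, an open stratum is described by equations. Working with eigenspaces of the hyperelliptic involutions lets us ignore the Weierstrass divisors and avoid computing any relations.

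\begin{theorem}\label{powers}
For $n\le4$ and every curve $C$, the map $A^*(\CC^n)\to H^*(C^n)$ is injective.
\end{theorem}
\begin{proof}
The case $n=0$ is $A^*(\M)=\Q$, so let $1\le n\le4$. Let $\iota_i$ be the hyperelliptic involution of the $i$-th factor, $W_i$ its fixed divisor, and $\Delta_{ij}$ the diagonal $p_i=p_j$. Put
$$\epsilon=\prod_{i=1}^n\frac{1-\iota_i}2,\qquad A_n^-=\epsilon A^*(\CC^n),\qquad\delta_{ij}=\tfrac12(\Delta_{ij}-\iota_i\Delta_{ij}).$$

\emph{Step 1: invariant classes.} The canonical map of the $i$-th factor is a double cover $\phi$ from $\CC^n$ to a $\p^1$-bundle over $\CC^{n-1}$, and $\phi^*\phi_*=1+\iota_i$. The branch divisor has fiber degree $6$ and pulls back to $2W_i$. By the projective bundle formula, every $\iota_i$-invariant class therefore has the form
\begin{equation}\label{invariant}
\alpha+W_i\beta,\qquad\alpha,\beta\in A^*(\CC^{n-1}).
\end{equation}

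\emph{Step 2: the open stratum.} Remove $W_1$ and all $\Delta_{ij}$ and $\iota_i\Delta_{ij}$ from $\CC^n$. On what remains, the curve can be written as
$$y^2=F(x)=x^6+a_4x^4+a_3x^3+a_2x^2+a_1x+a_0,$$
where $p_1$ is the point at infinity with $y/x^3=1$, and $p_i=(x_i,y_i)$ for $i\ge2$, with distinct $x_i$. This normal form exists locally in families and is unique up to $(x,y)\mapsto(tx,t^3y)$. By interpolation, the equations $y_i^2=F(x_i)$ determine $a_0,\dots,a_{n-2}$ from the other variables.

So the stratum is $[Y/\Gm]$, where $Y$ is open in the representation of $\Gm$ with coordinates $x_i,y_i,a_{n-1},\dots,a_4$. Its Chow ring is generated by the first Chern class of the standard character. That class vanishes, because the discriminant of $F$ is a unit on $Y$ of weight $30$. The stratum thus has Chow ring $\Q$.

\emph{Step 3: anti-invariant classes.} By Step 2 and excision, $A^*(\CC^n)$ is spanned by $1$ and by cycles supported on $W_1$, $\Delta_{ij}$ or $\iota_i\Delta_{ij}$. The projector $\epsilon$ kills $1$. It kills every cycle supported on some $W_i$, since $\iota_i$ fixes $W_i$ pointwise. Also $\epsilon\iota_i=-\epsilon$. Hence $A_n^-$ is spanned by the images under $\epsilon$ of cycles $\gamma$ on the diagonals $\Delta_{ij}\simeq\CC^{n-1}$.

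Since $\epsilon\iota_i\iota_j=\epsilon$, we may average and assume that $\gamma$ is invariant under $\iota_i\iota_j$, which acts on $\Delta_{ij}$ as the involution of the doubled point. By \eqref{invariant}, $\gamma=\alpha+W_i\beta$ with $\alpha,\beta$ pulled back from the other $n-2$ factors. The second term is killed by $\epsilon$, and the first gives $\epsilon(\Delta_{ij}\alpha)\in\delta_{ij}A_{n-2}^-$, where $A_0^-=\Q$. It follows that $A_1^-=A_3^-=0$, that $A_2^-$ is spanned by $\delta_{12}$, and that $A_4^-$ is spanned by
$$\delta_{12}\delta_{34},\qquad\delta_{13}\delta_{24},\qquad\delta_{14}\delta_{23}.$$
On $C^2$, the class $\delta_{12}$ is the component of the diagonal in $H^1(C)^{\otimes2}$. It is a symplectic form on the four-dimensional space $H_1(C)$. Evaluate the three products on a symplectic basis $(e_1,f_1,e_2,f_2)$: only the first is nonzero. Reordering the basis singles out each of the others, so they are independent. Thus $A_n^-$ injects into $H^*(C^n)$.

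\emph{Step 4: conclusion.} The kernel of $A^*(\CC^n)\to H^*(C^n)$ is stable under the commuting involutions $\iota_i$, so it is spanned by common eigenvectors. If such a vector lies in $A_n^-$, it is zero by Step 3. Otherwise it has the form \eqref{invariant} for some $i$. As $W_i$ restricts to $6\omega$ on the $i$-th factor, the K\"unneth formula shows that $\alpha$ and $\beta$ vanish in $H^*(C^{n-1})$. They are then zero by induction on $n$.
\end{proof}

\subsection{The universal extension space}\label{extension}
Write $d=l+m$ with $s:=m-l\in\{1,2\}$. Choose nonzero integers $n_i$ with $n_1+n_2=l$ and $n_3+n_4=m$. On the universal curve over $\CC^4$, put
$$L=\mo(n_1p_1+n_2p_2),\qquad M=\mo(n_3p_3+n_4p_4).$$
For each $C$, the resulting map $C^4\to\Pic^l(C)\times\Pic^m(C)$ is surjective. Indeed, it is proper, and its differential is invertible when $p_1,p_2$ have distinct canonical images and so do $p_3,p_4$.

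The bundle $L\otimes M^{-1}$ has degree $-s<0$. So its direct image is zero, and $V=R^1\pi_*(L\otimes M^{-1})$ is locally free of rank $s+1$. Let $P=\p(V)\to\CC^4$. The tautological nowhere vanishing section of $V(1)=V\otimes\mo_P(1)$ defines an extension
\begin{equation}\label{ext}
0\to L(1)\to E\to M\to0
\end{equation}
on the curve over $P$, which is nonsplit on every fiber.

\begin{lemma}\label{onto}
The family $E$ defines a surjective morphism $f:P\to X$.
\end{lemma}
\begin{proof}
In a member of the family, a line subbundle of degree greater than $d/2$ would have degree at least $m>l$. It would map nontrivially, hence isomorphically, to $M$ and split the extension. So all members are semistable, and $f$ is defined everywhere.

By (F2), a stable bundle has a line subbundle $L'$ with $0<d-2\deg L'\le2$. Parity forces $\deg L'=l$, so the bundle is a nonsplit extension of a line bundle of degree $m$ by one of degree $l$. Thus the image of $f$ contains the stable locus. This locus is dense, and $f$ is proper.
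\end{proof}

\begin{theorem}\label{inject}
For every curve $C$, the composition $A^*(X)\to H^*(U_C)\to H^*(P_C)$ is injective.
\end{theorem}
\begin{proof}
Let $\ell$ be a divisor on $P$ that is ample over $\M$. The general fiber of $f$ has dimension $s-1$, so $f_*(\ell^{s-1})=c[X]$ with $c>0$. Then $f_*(\ell^{s-1}f^*\alpha)=c\alpha$ for all $\alpha$, and $f^*:A^*(X)\to A^*(P)$ is injective. The map $A^*(P)\to H^*(P_C)$ is injective by Theorem \ref{powers} and the projective bundle formulas for Chow groups and cohomology.
\end{proof}

\subsection{Two consequences}
Since $\tau^*$ is injective on cohomology, Theorem \ref{inject} embeds $A^*(X)$ in the ring of Hodge classes of $N\times J$, for every curve $C$.

\begin{lemma}\label{monomials}
We have $\tau^*\T=4\theta$, and $\tau^*H$ is the pullback of a nonzero class in $H^2(N)$. Consequently $H^4=\T^3=0$ and $H^3\T^2\ne0$ in $A^*(X)$.
\end{lemma}
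\begin{proof}
By (F1), $H^2(N\times J)=H^2(N)\oplus H^2(J)$. Over $\{\mathrm{pt}\}\times J$ we have a fixed bundle twisted by a Poincar\'e bundle, and \eqref{HT} gives $H=0$ and $\T=4\theta$.

Next take a fiber $\p^s$ of $P_C\to C^4$ on which $L\otimes M\simeq\Lambda$, so that it maps to $N$. On this fiber, \eqref{HT} gives $H=s\,c_1(\mo(1))\neq0$ and $\T=0$. As $b_2(N)=1$, the map $H^2(N)\to H^2(\p^s)$ is therefore injective. So $\T|_N=0$, and $H|_N$ is a nonzero multiple of an ample class. The last assertion follows from $\dim N=3$ and $\dim J=2$.
\end{proof}

\begin{lemma}\label{bound}
The dimension of $A^*(X)$ is at most $12$ for $d$ even and at most $14$ for $d$ odd.
\end{lemma}
\begin{proof}
Choose $C$ as in (F3). Then $J$ has Picard number one, and $H^1(J)$ is a simple Hodge structure of dimension $4$ with endomorphism ring $\Q$. By (F1), the even cohomology of $N\times J$ is
$$\bigl(H^{\rm even}(N)\otimes H^{\rm even}(J)\bigr)\oplus\bigl(H^3(N)\otimes H^1(J)\bigr)\oplus\bigl(H^3(N)\otimes H^3(J)\bigr).$$
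The Hodge classes in the first summand form a space of dimension $4\cdot3=12$. Up to Tate twists, $H^1(J)$ and $H^3(J)$ are both dual to $H^1(J)$. In each of the other two summands, the dimension of the space of Hodge classes is therefore the multiplicity of $H^1(J)(-1)$ in $H^3(N)$. This is at most $b_3/4$, which is $0$ for $d$ even and $1$ for $d$ odd.
\end{proof}

\section{Even degree}\label{even}

\subsection{The Chow ring}
Let $d=2k$, and put $\nu_k=\frac12H$ and $\tilde Z_k=4\T$.

\begin{theorem}\label{even-ring}
We have $A^*(X)\simeq\Q[\nu_k,\tilde Z_k]/(\nu_k^4,\tilde Z_k^3)$.
\end{theorem}
\begin{proof}
Lemma \ref{monomials} gives a homomorphism $\Q[H,\T]/(H^4,\T^3)\to A^*(X)$ that does not kill $H^3\T^2$. Every nonzero ideal of the source contains $H^3\T^2$, so the map is injective. The source has dimension $12$, so the map is surjective by Lemma \ref{bound}.
\end{proof}

\subsection{The stable locus}
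\begin{proof}[Proof of Corollary A.1]
We use two more properties of the isomorphism $N\simeq\p^3$ of \cite{nr}. It takes the strictly semistable locus to a quartic surface, and it embeds each plane $\p\Ext^1(M,L)$ linearly. By the proof of Lemma \ref{monomials}, $\nu_k$ restricts to the hyperplane class on such a plane, and hence on $N$.

The strictly semistable divisor in $X$ is irreducible and dominates the universal Picard variety. For general $C$ it pulls back under $\tau$ to the product of the quartic with $J$, so its class is $4\nu_k$ by Theorem \ref{inject}. By excision, the Chow ring of the stable locus is a quotient of $\Q[\tilde Z_k]/(\tilde Z_k^3)$. Finally, $\tilde Z_k^2$ survives in it, since it is nonzero on $\{E\}\times J$ for a stable bundle $E$.
\end{proof}

\section{Odd degree}\label{odd}
\noindent Now let $d=3$, so that $l=1$, $m=2$ and $s=1$.

\subsection{The Brill--Noether locus}
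\begin{lemma}\label{porteous}
The pullback of $B$ to $\UU(2,3,2)$ is $c_2(R\pi_*\e)=\frac12\ch_1(R\pi_*\e)^2-\ch_2(R\pi_*\e)$.
\end{lemma}
\begin{proof}
A stable bundle $E$ of degree $3$ has $\chi(E)=1$, so $h^0(E)\ge2$ exactly when $\Hom(E,K)\ne0$. Quotient line bundles of $E$ have degree at least $2$, so every nonzero map $E\to K$ is surjective. The locus thus consists of the nonsplit extensions of $K$ by line bundles of degree $1$. In particular it is irreducible and dominates the universal Picard variety, and by \S\ref{stacks} its class can be computed on $X$.

Two independent maps $E\to K$ would give an isomorphism $E\simeq K^{\oplus2}$, since all their nonzero combinations are surjective. This is impossible in degree $3$. Hence $h^1(E)=1$ and $h^0(E)=2$ along the locus.

Represent $R\pi_*\e$ by a map of vector bundles $F^0\to F^1$, of ranks $r+1$ and $r$. The scheme where it is not surjective is cut out near $E$ by two equations. Their differentials along $U_C$ span the image of the Petri map
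$$H^0(E)\otimes\Hom(E,K)\to H^0(\End E\otimes K)=T_E^*U_C.$$
This map is injective, because $\Hom(E,K)$ has dimension one and a product of nonzero sections is nonzero. So the degeneracy scheme is smooth of codimension $2$, and its class is $c_2(F^0-F^1)$ by the Porteous formula \cite[Theorem 14.4]{fulton}.
\end{proof}

\subsection{The relations}
They take a simpler form if $B$ is replaced by
$$\Gamma:=4B-H^2-H\T-\tfrac12\T^2.$$

\begin{lemma}\label{relations}
In $A^*(X)$ we have $H\Gamma=\T^2\Gamma=0$ and $\Gamma^2=2H^3\T$.
\end{lemma}
\begin{proof}
By Theorem \ref{inject} we may compute in $H^*(P_C)$. Write the K\"unneth decompositions of the line bundles in \eqref{ext} as
$$c_1(L(1))=\omega+z_1+v_1,\qquad c_1(M)=2\omega+z_2+v_2,$$
and put $\zeta=v_1-v_2$. By \eqref{HT}, $q(z_1+z_2)=\T$. Define $\mu,\eta\in H^2(P_C)$ by
$$q\bigl((z_1+z_2)+t(z_1-z_2)\bigr)=\T+t\mu+t^2\eta\qquad(t\in\Q).$$
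Taking $t=\pm1$ gives $4q(z_1)=\T+\mu+\eta$ and $4q(z_2)=\T-\mu+\eta$. By \eqref{cube}, $(\T+t\mu+t^2\eta)^3=0$ for all $t$. The coefficients of $t,t^4,t^5,t^6$ give
\begin{equation}\label{four}
\T^2\mu=0,\qquad\eta\mu^2=-\T\eta^2,\qquad\mu\eta^2=0,\qquad\eta^3=0.
\end{equation}

The line bundle $L(1)\otimes M^{-1}$ has class $-\omega+(z_1-z_2)+\zeta$. So \eqref{HT} and \eqref{grr} give
$$H=\zeta+\eta,\qquad\ch V(1)=e^\zeta(2+\eta).$$
The rank $2$ bundle $V(1)$ has a nowhere vanishing section, so $0=c_2(V(1))=\zeta^2+\zeta\eta+\frac12\eta^2$. Therefore
\begin{equation}\label{powersH}
H\zeta=-\tfrac12\eta^2,\qquad H^2=\zeta\eta+\tfrac12\eta^2,\qquad H^3=\tfrac12\zeta\eta^2.
\end{equation}

Applying \eqref{grr} to both line bundles in \eqref{ext}, we find
$$\ch(R\pi_*E)=e^{v_2}\bigl(1-q(z_2)-e^\zeta q(z_1)\bigr).$$
For a class of rank one, $\frac12\ch_1^2-\ch_2$ is the codimension two part of $-\log\ch$, so the factor $e^{v_2}$ does not affect it. Lemma \ref{porteous} and \eqref{powersH} now give
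\begin{align*}
4B&=2\bigl(q(z_1)+q(z_2)\bigr)^2+4\zeta q(z_1)\\
&=\tfrac12(\T+\eta)^2+\zeta(\T+\mu+\eta)=H^2+H\T+\tfrac12\T^2+\zeta\mu.
\end{align*}
That is, $\Gamma=\zeta\mu$. By \eqref{four} and \eqref{powersH}, we get $H\Gamma=-\frac12\eta^2\mu=0$, $\T^2\Gamma=0$, and
\[
\Gamma^2=-(\zeta+\tfrac12\eta)\,\eta\mu^2=\zeta\T\eta^2=2H^3\T.\qedhere
\]
\end{proof}

\subsection{The Chow ring}
\begin{theorem}\label{odd-ring}
We have
$$A^*(X)\simeq\Q[H,\T,\Gamma]/(\T^3,\ H\Gamma,\ \T^2\Gamma,\ H^4,\ \Gamma^2-2H^3\T)=\Q[H,\T,B]/(r_1,\dots,r_5).$$
\end{theorem}
\begin{proof}
By Lemmas \ref{monomials} and \ref{relations}, the middle ring maps to $A^*(X)$. It is spanned by the $14$ monomials
$$H^i\T^j\quad(0\le i\le3,\ 0\le j\le2),\qquad\Gamma,\qquad\Gamma\T.$$
Pair $H^i\T^j$ with $H^{3-i}\T^{2-j}$, and $\Gamma$ with $\Gamma\T$. The product of two paired monomials is a nonzero multiple of $H^3\T^2$, and every other product of two of these monomials in codimension $5$ is zero. Since $H^3\T^2\ne0$ in $A^*(X)$, the $14$ monomials are independent there. By Lemma \ref{bound} they form a basis, which proves the first isomorphism.

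To compare the ideals, put $G=H^2+H\T+\frac12\T^2$, so that $4B=G+\Gamma$. With each congruence taken modulo the relations before it, we have
\begin{align*}
r_1&=\T^3,\qquad r_5=-H\Gamma,\qquad r_2\equiv-\T^2\Gamma,\\
4r_3&=(G+\Gamma)(H^2-H\T+\tfrac12\T^2)\equiv H^4,\\
16r_4&\equiv4GH^2-G^2-\Gamma^2\equiv2H^3\T-\Gamma^2.
\end{align*}
So the two ideals are equal.
\end{proof}

\section{Generators in terms of tautological classes}\label{formulas}
\begin{proof}[Proof of Theorems A and B]
The presentations are Theorems \ref{even-ring} and \ref{odd-ring}. The pullbacks of $H$ and $\T$, and hence of $\nu_k=\frac12H$ and $\tilde Z_k=4\T$, are given by Lemma \ref{divisors}. It remains to treat $B$.

Theorem \ref{powers} with $n=1$ gives $K^2=0$ on $\CC$. So Grothendieck--Riemann--Roch reads $\ch(R\pi_*\e)=\pi_*\bigl(\ch(\e)(1-\frac12K)\bigr)$. Substituting $\ch_2(\e)=\frac12c_1^2-c_2$ and $\ch_3(\e)=\frac16c_1^3-\frac12c_1c_2$ yields
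\begin{align*}
\ch_1(R\pi_*\e)&=\tfrac12(\ka_{-1,2,0}-\ka_{0,1,0})-\ka_{-1,0,1},\\
\ch_2(R\pi_*\e)&=\tfrac12\bigl(\tfrac13\ka_{-1,3,0}-\ka_{-1,1,1}-\tfrac12\ka_{0,2,0}+\ka_{0,0,1}\bigr).
\end{align*}
Lemma \ref{porteous} now gives the stated formula.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.
\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem{cl} S. Canning and H. Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.
\bibitem{eg} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.
\bibitem{fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{gs} S. Ghosh and S. Saha, \emph{Cycles on the universal moduli of rank 2 bundles over the hyperelliptic locus}, arXiv:2611.20620.
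\bibitem{ln} H. Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983), 55--72.
\bibitem{larson} H. Larson, \emph{The Chow ring of the universal Picard stack over the hyperelliptic locus}, arXiv:2404.12607.
\bibitem{nagata} M. Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.
\bibitem{nr} M. S. Narasimhan and S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{89} (1969), 14--51.
\bibitem{newstead} P. E. Newstead, \emph{Stable bundles of rank 2 and odd degree over a curve of genus 2}, Topology \textbf{7} (1968), 205--215.
\bibitem{saha} S. Saha, \emph{Rational Chow ring of the universal moduli space of semistable rank two bundles over genus two curves}, arXiv:2509.06764.
\bibitem{saha2} S. Saha, \emph{Cycles in the universal moduli stack of bundles of rank two over genus two curves}, arXiv:2604.11958.
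\bibitem{simpson} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.
\bibitem{tavakol} M. Tavakol, \emph{Tautological classes on the moduli space of hyperelliptic curves with rational tails}, arXiv:1406.7403.
\bibitem{vistoli} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.
\bibitem{zarhin} Yu. G. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.
\end{thebibliography}

\end{document}
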